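\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[]{Agmon bubbles via subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinerberger bounded a Schr\"odinger eigenfunction $u$ in the forbidden region by the harmonic measure of the allowed region inside an `Agmon bubble', using a Feynman--Kac formula for a time-changed Brownian motion. We prove this theorem in a few lines: a truncation of $|u|$ is one of the subharmonic functions whose supremum defines the harmonic measure. The same method gives his sharp pointwise Agmon estimate and a rigorous form of his informal `Agmon tube' theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting.}
Let $u$ be a real-valued solution of
$$ -\frac12 \Delta u + Vu = \lambda u \qquad \mbox{in}~\R^n.$$
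The potential $V \geq 0$ is locally bounded and lower semicontinuous, so that continuous and piecewise constant potentials are both included. By elliptic regularity \cite{gt}, $u \in C^1 \cap W^{2,2}_{\rm loc}$. The \emph{allowed region} $E = \{V \leq \lambda\}$ is closed, and we take it to be nonempty. Its complement is the \emph{forbidden region}, where the equation reads
\begin{equation}\label{eq}
\Delta u = Wu \qquad \mbox{with} \qquad W = 2(V-\lambda) > 0.
\end{equation}

We assume that $u$ tends to $0$ at infinity. This holds for every $L^2$ eigenfunction (\S\ref{infty}). For Theorem 1 it is needed only when the bubble is unbounded, which never happens under the standing hypothesis $V \rightarrow \infty$ of \cite{stein}.

\subsection{The Agmon estimate.}
The Agmon distance from $y$ to the allowed region is
$$ \rho(y) = \rho_{\lambda}(E,y) = \inf_{\gamma} \int_0^1 \sqrt{2\,(V(\gamma(t)) - \lambda)_+}\; |\dot\gamma(t)|\, dt,$$
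with the infimum over Lipschitz paths from $E$ to $y$. Since $V$ is locally bounded, $\rho$ is locally Lipschitz. Agmon's theory \cite{agmon} provides bounds of the form
\begin{equation}\label{agmon}
|u(y)| \leq c_{\varepsilon}\, e^{-(1-\varepsilon)\rho(y)} \qquad \mbox{for all}~y \notin E.
\end{equation}
A single cheap path is enough to make $\rho$ small, so \eqref{agmon} does not notice a high wall with a tiny hole in it. Harmonic measure does notice such a wall, and the main theorem of \cite{stein} turns this into a decay estimate. The purpose of this note is to give a short proof of that theorem.

\section{Main Results}

\subsection{Agmon bubbles.}
The \emph{Agmon bubble} at level $\alpha$ is
$$ \Omega_{\alpha} = \left\{ y \in \R^n \setminus E : \rho(y) \leq \alpha \right\}.$$
We write $\omega_x^{(\Omega_\alpha)}$ for the harmonic measure of its interior with pole $x$, and $\|u\|_{L^\infty(\partial E)}$ for the supremum of $|u|$ on $\partial E$.

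\begin{theorem}[Agmon bubbles; Steinerberger \cite{stein}]
Suppose \eqref{agmon} holds for some $\varepsilon > 0$. For every $x \notin E$ and every $\alpha > \rho(x)$,
$$ |u(x)| \leq c_{\varepsilon}\, e^{-(1-\varepsilon)\alpha} + \omega_x^{(\Omega_{\alpha})}(\partial E) \cdot \|u\|_{L^{\infty}(\partial E)}.$$
\end{theorem}

This contains \cite[Theorem 1]{stein}, which has the same hypothesis \eqref{agmon} and the larger factor $\|u\|_{L^\infty(\R^n)}$. The bubble may be unbounded, and its boundary may be arbitrarily irregular.

The original proof constructs the diffusion generated by $\Delta/W$, represents $u$ as an exponentially weighted expectation, and conditions on the exit point. It then identifies the exit distribution with that of Brownian motion. None of these steps is needed. The proof in \S\ref{proof1} uses the sign of $W$, the mean value inequality and the definition of harmonic measure.

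\medskip
\textbf{An example.} For unbounded bubbles, some condition at infinity is necessary. In $\R^3$, with $r = |y|$, the equation is solved by
$$ u = 1 + \frac{1}{1+r^2}, \qquad \lambda = \frac32, \qquad V = \frac32 + \frac{r^2-3}{(1+r^2)^2(2+r^2)} \geq 0.$$
Here $E = \{r \leq \sqrt3\}$, and $\rho$ is bounded because $\sqrt{W} = O(r^{-2})$. Hence \eqref{agmon} holds with $\varepsilon = 1/2$. For large $\alpha$ the bubble is all of $\R^3 \setminus E$, and the harmonic measure of $\partial E$ is $\sqrt3/|x|$. Letting $\alpha \rightarrow \infty$ in Theorem 1 would give $1 < u(x) \leq 2\sqrt3/|x|$, which is false for large $|x|$.

\subsection{When Agmon's estimate is sharp.}
For $\delta \geq 0$, put
$$ E_{\delta} = \{V \leq \lambda + \delta\}, \qquad \rho_{\delta} = \rho_{\lambda}(E_{\delta}, \cdot), \qquad M_{\delta} = \|u\|_{L^{\infty}(\partial E_{\delta})},$$
and let $\omega_{\delta}(x)$ be the harmonic measure of $\partial E_\delta$ in $\R^n \setminus E_\delta$ with pole $x$. The informal Theorem 2 of \cite{stein} says that $|u(x)| \sim e^{-\rho_\delta(x)}$ forces $\omega_\delta(x) \gtrsim e^{-\rho_\delta(x)/2}$, up to lower order corrections. The argument there neglects a drift term, and the closing remark suggests controlling it through $\Delta \rho_\delta$. We impose a sign on $\Delta\rho_\delta$ and obtain explicit corrections. Throughout, inequalities for Laplacians are meant in the sense of distributions.

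\begin{theorem}[Agmon tube]
Suppose $\Delta \rho_{\delta} \geq 0$ in $\R^n \setminus E_{\delta}$. For all $x \notin E_\delta$ and $0 \leq s < 1$,
\begin{equation}\label{interp}
|u(x)| \leq M_{\delta} \cdot \omega_{\delta}(x)^{1-s^2} \cdot e^{-s \rho_{\delta}(x)}.
\end{equation}
In particular, if $|u(x)| \geq M_{\delta}\, e^{-\rho_{\delta}(x) - k} > 0$ for some $k \geq 0$, then
\begin{equation}\label{tube}
\omega_{\delta}(x) \geq \exp\left( -\frac{\rho_{\delta}(x)}{2} - \sqrt{\frac{k \rho_{\delta}(x)}{2}} - k \right).
\end{equation}
\end{theorem}

Thus $k = o(\rho_\delta(x))$ gives $\omega_\delta(x) \geq e^{-(1/2 + o(1))\rho_\delta(x)}$, uniformly in the potential and the dimension. We do not claim that the square root term in \eqref{tube} can be removed, nor that \eqref{tube} holds without the hypothesis on $\Delta \rho_\delta$.

\subsection{A pointwise estimate.}
The next result is the endpoint $s=1$ of \eqref{interp}.

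\begin{theorem}
Suppose $\Delta \rho_{\delta} \geq 0$ in $\R^n \setminus E_{\delta}$. Then
$$ |u(x)| \leq M_{\delta}\, e^{-\rho_{\delta}(x)} \qquad \mbox{for all}~x \notin E_{\delta}.$$
\end{theorem}

For $\delta = 0$ this is \cite[Theorem 3]{stein}. (The condition $\Delta \rho \geq 0$ is called superharmonicity there. We follow the usual convention and call it subharmonicity.) Our proof does not need smoothness of $\rho_\delta$ or uniqueness of geodesics. Theorems 2 and 3 do not assume \eqref{agmon}.

\subsection{Related Results.}
Theorems 1 and 3, and the prediction behind Theorem 2, are due to Steinerberger \cite{stein}, whose approach follows the path integral methods of Carmona \cite{carmona} and Carmona \& Simon \cite{cs}. The sign of $\Delta u$ is already used in \cite[\S 3.1]{stein} to bound $|u|$ by its maximum on $\partial E$. A discrete maximum principle also drives his Agmon estimate on graphs \cite{graphs}.

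Our ingredients are classical. The subharmonicity of $|u|$ in the forbidden region is an elementary case of Kato's inequality \cite{kato}. Bounding a subharmonic function by two boundary constants and a harmonic measure is the two-constants argument of F.~and R.~Nevanlinna and Ostrowski; see Ransford \cite[\S 4.3]{ransford}. The point of this note is that these two ideas already give Theorem 1. We prove what we need of both.

Our proof of Theorem 3 is an instance of the comparison method of Simon \cite{simon}, Deift, Hunziker, Simon \& Vock \cite{dhsv}, T.~Hoffmann-Ostenhof \cite{ho} and Agmon \cite{agmon2}. The computation for Theorem 2 is a relative of Pinchover's observation that geometric means of positive supersolutions are supersolutions; see Devyver, Fraas \& Pinchover \cite[Lemma 5.1]{dfp}. We have not found \eqref{interp} in the literature.

\section{Proofs: preliminaries}

\subsection{Subharmonic functions.}
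A continuous function is subharmonic if its value at each point is at most its mean over every sufficiently small ball centered there.

\begin{lemma}
Let $v \geq 0$ be continuous on an open set $D$. If $\Delta v \geq 0$ on the open set $\{v > 0\}$, then $v$ is subharmonic in $D$.
\end{lemma}

\begin{proof}
At a zero of $v$, the mean value inequality holds because $v \geq 0$. Near any other point, $v$ is the uniform limit of its mollifications. These have nonnegative Laplacian and so satisfy the inequality.
\end{proof}

\subsection{Harmonic measure.}\label{hm}
We use Perron's definition \cite[Chapter 6]{ag}. For an open set $D$ and a closed set $A$, the harmonic measure $\omega_x^{(D)}(A)$ is the supremum of $v(x)$ over all subharmonic functions $v$ in $D$ whose upper limits satisfy
\begin{equation}\label{perron}
\limsup v \leq 1 ~\mbox{on}~ \partial D \cap A, \qquad \limsup v \leq 0 ~\mbox{on}~ \partial D \setminus A ~\mbox{and at infinity}.
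\end{equation}
The condition at infinity is void if $D$ is bounded. We call such functions \emph{competitors}.

\medskip
\textbf{Remark.} It is classical that this number is the probability that Brownian motion $B_t$ started at $x$ leaves $D$ through $A$ \cite{doob}. A reader who takes that probability as the definition does not need the equivalence. Our competitors are nonnegative, continuous on $\overline{D}$ and bounded. So if $\tau$ is the exit time, $v(B_{t \wedge \tau})$ is a submartingale, and
$$v(x) \leq \mathbb{P}(\tau < \infty,\, B_\tau \in A) + \mathbb{E}[v(B_t);\, \tau > t].$$
The last term tends to $0$, since $|B_t| \rightarrow \infty$ in probability and $v$ vanishes at infinity.

\subsection{Behavior at infinity.}\label{infty}
We justify the two claims made in \S 1.1. If $V \rightarrow \infty$, then $W \geq 1$ outside some ball $B(0,R)$. Hence $\rho(y) \geq |y| - R$, and every bubble is bounded.

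Now let $u \in L^2$, with no growth assumption on $V$. We have $\lambda \geq 0$ because $E$ is nonempty. The function $U(y,t) = u(y)e^{\sqrt{2\lambda}\, t}$ satisfies $\Delta U = 2VU$ in $\R^{n+1}$, so $|U|$ is subharmonic by the Lemma. Averaging over the unit ball centered at $(y,0)$ gives $|u(y)| \leq C_{n,\lambda} \|u\|_{L^2(B(y,1))}$, which tends to $0$ as $|y| \rightarrow \infty$.

\section{Proof of Theorem 1}\label{proof1}

\begin{proof}
Let $D$ be the interior of $\Omega_\alpha$; it contains $x$ because $\rho$ is continuous. Put $a = c_\varepsilon e^{-(1-\varepsilon)\alpha}$ and take any $M > \|u\|_{L^\infty(\partial E)}$. We claim that
$$ v = \frac{(|u| - a)_+}{M}$$
is a competitor for $\omega_x^{(D)}(\partial E)$.

Where $v > 0$, the sign of $u$ is locally constant, so \eqref{eq} gives $\Delta v = W|u|/M \geq 0$. By the Lemma, $v$ is subharmonic in $D$. On $\partial E$ we have $v \leq 1$. Every other point of $\partial D$ is a forbidden point with $\rho = \alpha$, and there $v = 0$ by \eqref{agmon}. If $D$ is unbounded, then $v$ tends to $0$ at infinity because $u$ does.

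Thus $v(x) \leq \omega_x^{(D)}(\partial E)$, which gives $|u(x)| \leq a + M \omega_x^{(D)}(\partial E)$. Let $M$ decrease to $\|u\|_{L^\infty(\partial E)}$.
\end{proof}

\textbf{Remark.} The proof applies word for word to the possibly smaller open set $D = \{\rho < \alpha\} \setminus E$. Complex-valued solutions are covered by applying the theorem to $\operatorname{Re}(e^{i\theta}u)$, with $\theta$ chosen so that $e^{i\theta}u(x) = |u(x)|$.

\section{Proof of Theorem 3}

In this section and the next, $D = \R^n \setminus E_\delta$, and we drop the index $\delta$ from $\rho_\delta$, $M_\delta$ and $\omega_\delta$.

\subsection{Two facts from calculus.}
The first fact is
\begin{equation}\label{eikonal}
|\nabla \rho|^2 \leq W \qquad \mbox{almost everywhere in}~D.
\end{equation}
Indeed, for a unit vector $e$ and small $t>0$, appending a segment to a path shows that $|\rho(y+te) - \rho(y)| \leq \int_0^t \sqrt{W(y+re)}\, dr$. Lebesgue's differentiation theorem on lines parallel to $e$ gives $|\partial_e \rho| \leq \sqrt{W}$ almost everywhere. Now use Rademacher's theorem and a countable dense set of directions.

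The second fact is the chain rule. If $g$ is locally Lipschitz and $\Delta g$ is a locally finite signed measure, then
\begin{equation}\label{chain}
\Delta e^{g} = e^{g}\left( \Delta g + |\nabla g|^2 \right).
\end{equation}
To see this, extend the identity $\int \nabla g \cdot \nabla \psi = -\int \psi \, d(\Delta g)$ by mollification to Lipschitz $\psi$ of compact support, and take $\psi = \varphi e^g$ for a test function $\varphi$. Note that $\Delta\rho$, being a nonnegative distribution, is a measure.

\subsection{The comparison.}
\begin{proof}[Proof of Theorem 3]
Let $w = Me^{-\rho}$. By \eqref{eikonal} and \eqref{chain},
$$ \Delta w = w\left(|\nabla \rho|^2 - \Delta \rho\right) \leq Ww \qquad \mbox{in}~D.$$
Put $v = (|u| - w)_+$. Where $v > 0$, we have $u \neq 0$ and $\Delta v \geq W(|u| - w) \geq 0$. By the Lemma, $v$ is subharmonic in $D$. It vanishes on $\partial D$, where $w = M$, and it tends to $0$ at infinity, since $v \leq |u|$. The maximum principle gives $v = 0$.
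\end{proof}

\subsection{Other barriers.}
The proof works for any $w \geq 0$, continuous on $\overline D$, with $\Delta w \leq Ww$ in $D$ and $w \geq |u|$ on $\partial D$. As in the first example of \cite[\S 2.1]{stein}, let $E$ be the closed unit disk in $\R^2$ and let $V - \lambda = \eta + y_2^2$ outside it, with $\eta > 0$. The two functions
$$ w_{\pm} = e^2 M \exp\left( \pm 2^{1/4} y_1 - y_2^2/\sqrt2 \right)$$
satisfy $\Delta w_\pm = 2y_2^2\, w_\pm \leq W w_\pm$, and $w_\pm \geq M$ on the unit circle. Hence
$$|u(y_1,0)| \leq e^2 M \exp\left(-2^{1/4}|y_1|\right) \qquad \mbox{for}~|y_1| > 1,$$
uniformly in $\eta$. The rate obtained in \cite{stein} from Theorem 1 is $\exp(-c|y_1|^{2/3})$.

\section{Proof of Theorem 2}

\begin{proof}
By Theorem 3 we may assume $M > 0$. Put $p = 1/(1-s^2)$. We claim that
$$ v = \left( \frac{|u|\, e^{s\rho}}{M} \right)^{p}$$
is a competitor for $\omega(x)$, which proves \eqref{interp}. On $\partial D$ we have $v \leq 1$. Theorem 3 gives $v \leq (|u|/M)^{(1-s)p}$, so $v$ tends to $0$ at infinity.

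It remains to check that $\Delta v \geq 0$ where $u \neq 0$. There, set $X = \nabla u/u$ and $Y = \nabla \rho$, so that $\Delta \log|u| = W - |X|^2$. Applying \eqref{chain} to $g = \log v$ gives
\begin{align*}
\Delta v &= p v \left( W - |X|^2 + s \Delta \rho + p\,|X + sY|^2 \right) \\
&= p v \left( W - |Y|^2 + s \Delta \rho + p\,|sX + Y|^2 \right),
\end{align*}
where we used $|X+sY|^2 - |sX+Y|^2 = (1-s^2)(|X|^2 - |Y|^2)$. The last line is nonnegative by \eqref{eikonal} and the hypothesis. The Lemma shows that $v$ is subharmonic, and the claim follows.

For \eqref{tube}, it suffices to treat $k > 0$, since the case $k=0$ follows by taking a limit. Write $\rho$ for $\rho(x)$ and choose
$$ \Lambda = \frac{\rho + k + \sqrt{k^2 + 2k\rho}}{2}, \qquad s = \frac{\rho}{2\Lambda} < 1.$$
Then $\rho + k = (1+s^2)\Lambda$ and $s\rho = 2s^2\Lambda$, so \eqref{interp} yields
$$ \omega(x)^{1-s^2} \geq e^{-\rho - k + s\rho} = e^{-(1-s^2)\Lambda}.$$
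Hence $\omega(x) \geq e^{-\Lambda}$, and $\Lambda \leq \rho/2 + \sqrt{k\rho/2} + k$.
\end{proof}

\textbf{Remark.} The content of \eqref{tube} lies in its independence of the potential. Suppose that $V$ is continuous, $V \rightarrow \infty$ and $\delta > 0$. Then $E_\delta$ is compact and contains a ball, so $\omega(x)$ is bounded below by a constant times a negative power of $1 + \operatorname{dist}(x, E_\delta)$. On the other hand, $\rho(x) \geq \sqrt{2\delta} \operatorname{dist}(x,E_\delta)$. Therefore $\omega \geq c\, e^{-\rho/2}$ with $c = c(V,\lambda,\delta) > 0$, without any hypothesis on $u$ or $\Delta\rho$.

\end{document}
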